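\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{secc}{}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rema}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\carre{\hfill $\Box$}

\begin{document}
\title{On the density of Weyl sums at a prescribed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq 2$ and $S_N(\theta)=\sum_{n<N}e^{2\pi i(\theta n^d+xn)}$. Ergodicity of the Weyl sums cocycle describes the quadratic sums for almost every $x$, but for no particular $x$. Here $x$ is fixed and only $\theta$ varies. We prove that for every $d$ and every $x$ the sequence $(S_N(\theta))_N$ is dense in $\C$ for a residual set of $\theta$. For the pure Gauss sums ($d=2$, $x=0$) this set has Hausdorff dimension at least $4/5$, which answers a question of Fayad.

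By a winding number argument we then show that the polygonal curve through the partial sums is dense for a set of $\theta$ of dimension at least $2d/(2d+1)$. When $d\geq3$ this holds for the partial sums of $\sum c_ne^{2\pi i\theta n^d}$ with arbitrary bounded coefficients of positive mean square.
\end{abstract}

\begin{secc}\rm Write $e(t)=e^{2\pi it}$. For an integer $d\geq2$ and a real number $x$, let
$$S_N(\theta)=\sum_{n=0}^{N-1}e(\theta n^d+xn).$$
When $d=2$, these sums give the displacement of the last coordinate under the skew product
$$f_\theta(x,y,z)=(x+\theta,\ y+2x+\theta,\ z+e(y)),$$
up to a rotation and the change of $x$ into $2x$. As in \cite{fayad}, $B(\theta)$ denotes the set of $x$ for which the quadratic sums are dense in $\C$.

\begin{defn}\rm Let $\Theta_d(x)$ be the set of $\theta\in[0,1]$ for which $(S_N(\theta))_{N\geq 0}$ is dense in $\C$. Thus $\theta\in\Theta_2(x)$ if and only if $x\in B(\theta)$.

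Given complex numbers $(c_n)_{n\geq1}$, the {\it curlicue} $\Gamma(\theta)$ is the polygonal curve whose successive vertices are $\sum_{n=1}^{N}c_ne(\theta n^d)$, $N=0,1,\dots$ (see \cite{DMF}).
\end{defn}

\begin{theorem}\label{points} For every $d\geq2$ and every $x\in\R$, the set $\Theta_d(x)$ is a dense $G_\delta$. Moreover $\Theta_d(0)$ has Hausdorff dimension at least $4/(2d+1)$ in every interval.
\end{theorem}

For the curve we can dispense with rational points, and the dimension we obtain tends to $1$ as the degree grows.

\begin{theorem}\label{curves} Assume one of the following:
\begin{itemize}
\item[(a)] $d\geq3$, $|c_n|\leq1$ and $\liminf_{N}\frac1N\sum_{n\leq N}|c_n|^2>0$;
\item[(b)] $d=2$ and $c_n=e(xn)$ for some $x\in\R$.
\end{itemize}
Then the set of $\theta$ for which $\Gamma(\theta)$ is dense in $\C$ is a dense $G_\delta$, and its Hausdorff dimension in every interval is at least
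$$\frac{2d}{2d+1}.$$
\end{theorem}

In case (a) one may take $c_n=e(Q(n))$ for any real polynomial $Q$, or the M\"obius function.
\end{secc}

\begin{secc}\rm Forrest \cite{forrest1,forrest2} proved that $B(\theta)$ is residual, or of full measure, under arithmetic conditions on $\theta$. Fayad \cite{fayad} and Greschonig, Nerurkar and Voln\'y \cite{GNV} proved that $f_\theta$ is ergodic for a residual set of $\theta$. These results leave out an unspecified set of $x$, and an argument of Besicovitch shows that $B(\theta)$ is never the whole circle. In \cite[Remark 1]{fayad} it is left open whether the classical point $x=0$ belongs to $B(\theta)$ for even one $\theta$. Intersecting countably many residual sets, we get from theorem \ref{points} and \cite{fayad}:

\begin{cor} The set of $\theta$ with $0\in B(\theta)$ is residual and has dimension at least $4/5$. For any countable set $X\subset[0,1]$, there is a residual set of $\theta$ for which $f_\theta$ is ergodic and $X\subset B(\theta)$.
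\end{cor}

The closest earlier work is by Chen and Shparlinski \cite{CS}. They prove that $\liminf_N|\sum_{n=1}^N e(\theta n^d)|=0$ on a residual set of dimension at least $4/(2d+1)$. Theorem \ref{points} replaces their single limit point by the whole plane, with the same bound on the dimension. Their bound tends to $0$ with $d$ because the method uses rationals at which a complete sum vanishes. We know of no better bound in the literature even for the set of $\theta$ where the monomial sums do not tend to infinity. Theorem \ref{curves} gives one for every $d\geq 3$.

\begin{cor}\label{half} Let $d\geq2$ and $x\in\R$. The set of $\theta$ such that
$$\liminf_{N\to\infty}|S_N(\theta)-z|\leq \tfrac12\quad\text{for every } z\in\C$$
has Hausdorff dimension at least $2d/(2d+1)$.
\end{cor}
\begin{proof} Finitely many segments form a nowhere dense set, so a dense curlicue has infinitely many edges in every disc. Each point of an edge is within $1/2$ of one of its ends. \end{proof}
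\end{secc}

\begin{secc}\rm We state plainly what is not proved here.

\begin{rema}\rm One expects $\Theta_d(x)$ to have full measure for every $x$. We do not prove this, nor that it has dimension $1$. For $N$ of size $M$, the sums vary in $\theta$ on the scale $M^{-d}$. Our argument finds about one passage through a given point in each interval of that length, and this passage persists on a length $M^{-d-1/2}$. This explains the exponent $2d/(2d+1)$. A random walk would make about $\sqrt M$ such passages.
\end{rema}

\begin{rema}\rm Theorem \ref{curves} locates a point of an edge and not a vertex. We cannot replace $1/2$ by $0$ in corollary \ref{half}. For $d\geq3$ this leaves a gap between the two theorems.
\end{rema}
\end{secc}

\begin{secc}\rm \label{tools} We denote by $\PP$ and $\E$ the Lebesgue measure and the integral in $\theta\in\R/\Z$, and by $\|t\|$ the distance from $t$ to $\Z$. Three published estimates are used.

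\vspace{0.2cm}
\noindent {\bf Theorem} (Weil \cite{weil}). {\sl If $p>d$ is prime and $p\nmid a$, then $|\sum_{n \bmod p}e((an^d+bn)/p)|\leq (d-1)\sqrt p$ for every integer $b$.}

\vspace{0.2cm}
\noindent {\bf Theorem} (Bombieri \cite[Theorem 6]{bombieri}). {\sl Let $p>d\geq 2$ be prime and let $\mathcal C$ be an absolutely irreducible affine plane curve of degree $d$ over $\mathbb F_p$. If $(b,b')\neq(0,0)$ in $\mathbb F_p^2$, then $\sum_{(n,m)\in\mathcal C(\mathbb F_p)}e((bn+b'm)/p)=O_d(\sqrt p)$.}

\vspace{0.2cm}
\noindent {\bf Theorem} (Hooley, Greaves; see \cite{SW}). {\sl For $d\geq3$, the equation $n_1^d+n_2^d=n_3^d+n_4^d$ has $o(M^2)$ solutions in $[1,M]^4$ with $\{n_1,n_2\}\neq\{n_3,n_4\}$.}

\vspace{0.2cm}
We also need two elementary facts, valid for $d\geq 2$. If $n^d-m^d=h\neq0$ with $n,m\geq0$, then $n-m$ divides $h$ and determines $m$. By the divisor bound,
\begin{equation}\label{divisor}
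\max_{h\neq0}\ \#\{0\leq n,m\leq M:\ n^d-m^d=h\}\leq M^{o(1)}.
\end{equation}
Hence, if $|b_n|\leq1$, a sum $\sum b_ne(n^d\theta)$ over $H$ integers of $[1,M]$ has fourth moment at most $H^2M^{o(1)}$. Let $\mathcal I\subset[1,M]$ be an interval of $H$ integers. Every subinterval $\mathcal J$ of $\mathcal I$ is a disjoint union of $O(\log M)$ dyadic blocks. Applying H\"older's inequality and summing over the dyadic blocks in $\mathcal I$, we get
\begin{equation}\label{maximal}
\E\max_{\mathcal J\subset\mathcal I}\Big|\sum_{n\in\mathcal J}b_ne(n^d\theta)\Big|^4\leq H^2M^{o(1)}.
\end{equation}
\end{secc}

\begin{secc}\rm Both lower bounds on the dimension come from the following criterion, a variant of Falconer's large intersection property \cite{falconer}.

\begin{defn}\rm Let $0<t<1$. An open set $U$ is {\it $t$-thick} in a closed interval $I$ if for every $\delta>0$ there is a probability measure $\nu$ with the following two properties. It is a finite combination of uniform measures on closed intervals contained in $U\cap I$, and for every interval $B$,
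$$\nu(B)\leq 8\frac{|B|}{|I|}+\delta|B|^t.$$
\end{defn}

\begin{lemma}\label{cantor} Let $I_0$ be a closed interval and $U_1,U_2,\ldots$ open sets. Suppose that each $U_k$ is $t$-thick in every closed interval contained in $I_0\cap U_1\cap\dots\cap U_{k-1}$. Then $I_0\cap\bigcap_kU_k$ has dimension at least $t$.
\end{lemma}
\begin{proof} Let $\mu_0$ be the uniform probability on $I_0$. Suppose that $\mu_k$ is a finite combination of uniform measures on non-overlapping closed intervals $J\subset I_0\cap U_1\cap\dots\cap U_k$, and put $\delta=2^{-k}$. Since $t<1$, we can subdivide these intervals until $\mu_k(J)\leq\delta|J|^t$. To get $\mu_{k+1}$, replace the restriction of $\mu_k$ to $J$ by $\mu_k(J)\nu_J$, where $\nu_J$ is given by the thickness of $U_{k+1}$ in $J$.

The endpoints of an interval $B$ cut at most two of the $J$. The part of $B$ in such a $J$ gets mass at most
$$\mu_k(J)\Big(8\frac{|B\cap J|}{|J|}+\delta|B|^t\Big)\leq9\delta|B|^t.$$
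So $\mu_{k+1}(B)\leq\mu_k(B)+18\cdot2^{-k}|B|^t$. The supports are compact and nested. A weak limit $\mu$ is therefore carried by $I_0\cap\bigcap U_k$ and satisfies $\mu(B)\leq C|B|^t$. We conclude by the mass distribution principle.
\end{proof}
\end{secc}

\begin{secc}\rm We now describe the two proofs. For $z\in\C$ and $\eps>0$ let
$$U(z,\eps)=\{\theta:\ |S_N(\theta)-z|<\eps\ \text{for some } N\}.$$
This set is open, and $\Theta_d(x)$ is a countable intersection of such sets.

To prove theorem \ref{points} we perturb a rational $\theta_0$ at which the sums come back to the origin and then repeat their initial part. The perturbation moves this copy of the initial part along a line or a circle. The circles were already used by Forrest, and the rationals $a/2p$ that we use at $x=0$ appear in \cite{CS} for $d=2$. We cannot prescribe the direction of the motion. So we first place vertices all around $z$, and only afterwards move one of them to $z$.

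The proof of theorem \ref{curves} is topological. The $N$-th vertex is an entire function of $\theta$ with non-negative frequencies. If the curve avoids $z$ for all $\theta$ in a window, then all the vertices turn around $z$ about equally often as $\theta$ crosses the window. An early vertex has low frequencies and turns slowly. A late vertex must turn fast, because its modulus decays when $\theta$ moves into the upper half-plane. This link between the mean motion and the mean of the logarithm is classical \cite{JT}. The difficulty is to make it work on windows barely longer than $M^{-d}$, although the curve itself could wind about $M$ times around $z$ at the ends of the window. We get around this by cutting the curve into arcs and choosing different ends for each arc.
\end{secc}

\begin{secc}\rm \label{rationals} In \S\S\ref{rationals}--\ref{other}, $p$ is a large prime with $p\equiv-1 \pmod{4d}$. Then $\gcd(d,p-1)=\gcd(d,2)$, and $-1$ is not a square modulo $p$. Fix $y\in\R\setminus\Z$ and a real function $w\in C^1[0,1]$, and put
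$$\gamma_n=w(n/p)e(yn),\qquad \Sigma(a)=\sum_{n=0}^{p-1}\gamma_n\,e(an^d/p).$$
Let $\mathcal A$ be a set of at least $p^{2/3}$ consecutive integers, none divisible by $p$. We write $\langle\,\cdot\,\rangle$ for the mean over $a\in\mathcal A$.

\begin{lemma}\label{moments} If $p\nmid a$, then $\Sigma(a)$ and all its partial sums are $O(\sqrt p\log p)$. Moreover, uniformly in $\mathcal A$, we have $\langle\Sigma\rangle=O(p^{1/3}\log p)$ and
$$\langle|\Sigma|^2\rangle=\sum_{n^d\equiv m^d}\gamma_n\overline{\gamma_m}+o(p),\qquad
\langle\Sigma^2\rangle=\sum_{n^d\equiv-m^d}\gamma_n\gamma_m+o(p).$$
\end{lemma}
\begin{proof} Write $\gamma_n=\sum_{b \bmod p}\hat\gamma(b)e(bn/p)$ for $0\leq n<p$. Partial summation gives $\hat\gamma(b)=O\big((1+p\|y-b/p\|)^{-1}\big)$. Therefore $\sum_b|\hat\gamma(b)|=O(\log p)$ and $\hat\gamma(0)=O(1/p)$. The same bounds hold if $\gamma$ is truncated to an interval, so the first assertion follows from Weil's theorem.

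Summing geometric series, we have
$$\sum_{h \bmod p}|\langle e(ah/p)\rangle|=O(p^{1/3}\log p).$$
This bounds $\langle\Sigma\rangle$, since each residue has at most $d$ roots of order $d$.

In the second moments, group the pairs $(n,m)$ according to $h\equiv n^d\mp m^d$. The class $h=0$ gives the main term. For $h\neq0$ the curve $X^d\mp Y^d=h$ has a smooth projective closure, so it is absolutely irreducible. Expand both factors $\gamma$ as above. The term $b=b'=0$ contributes $O(1/p)$, and by Bombieri's theorem the others contribute $O(\sqrt p\log^2p)$. The total error is $O(p^{5/6}\log^3p)$.
\end{proof}
\end{secc}

\begin{secc}{\it Proof of theorem \ref{points} when $2x\in\Z$.} \rm Since $n\equiv n^d \pmod 2$, changing $x$ into $x+1/2$ amounts to changing $\theta$ into $\theta+1/2$. So let $x=0$. We work in an interval $I_0$ that does not contain $1/2$.

Let $\theta_0=a/p+1/2\in I_0$. The terms $\xi_n=e(\theta_0n^d)=(-1)^ne(an^d/p)$ satisfy $\xi_{n+p}=-\xi_n$. Hence $S_{2p}(\theta_0)=0$ and $S_{2p+k}(\theta_0)=S_k(\theta_0)$. Take $y=1/2$ and $w(s)=(1+s)^d-s^d$ in \S\ref{rationals}. Then
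$$v:=2\pi i\sum_{n<2p}n^d\xi_n=-2\pi i\,p^d\,\Sigma(a).$$
If $k$ is bounded and $\beta=O(p^{-d-1/2})$, we claim that
\begin{equation}\label{line}
S_{2p+k}(\theta_0+\beta)=S_k(\theta_0)+\beta v+o(1).
\end{equation}
Indeed, the function $e(\beta n^d)-1-2\pi i\beta n^d$ has supremum and total variation $O(1/p)$ on $[0,2p]$, while the partial sums of $\xi_n$ are $O(\sqrt p\log p)$. The last $k$ terms change by $O(p^{-1/2})$. This proves (\ref{line}).

Next we show that $v$ is often large and transverse to a given direction. Put
$$\alpha=\int_0^1w(s)^2\,ds,\qquad \alpha'=\int_0^1w(s)w(1-s)\,ds.$$
As $w$ is positive and strictly increasing, $0<\alpha'<\alpha$. For $0<n<p$ we have $\gamma_n\gamma_{p-n}=-w(n/p)w(1-n/p)$. Up to $o(p)$, lemma \ref{moments} gives
$$\big(\langle|\Sigma|^2\rangle,\ \langle\Sigma^2\rangle\big)=
\begin{cases}(\alpha p,\ -\alpha'p)& d\text{ odd},\\ ((\alpha-\alpha')p,\ 0)& d\text{ even}.\end{cases}$$
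In both cases $\langle(\Re\bar u\Sigma)^2\rangle\geq\frac12(\alpha-\alpha')p-o(p)$ for every unit complex number $u$. With $\omega^2=(\alpha-\alpha')/(4\alpha+4)$ we deduce that
$$\big\langle(\Re\bar u\Sigma)^2-\omega^2|\Sigma|^2\big\rangle\geq\omega^2p$$
for large $p$. The quantity under the mean is $O(p\log^2p)$. So it is at least $\omega^2p/2$ for a proportion at least $c/\log^2p$ of the $a\in\mathcal A$. For these $a$, which we call {\it good for $u$},
\begin{equation}\label{good}
|\Im(\bar uv)|\geq\omega|v|,\qquad c\,p^{d+1/2}\leq|v|\leq Cp^{d+1/2}\log p.
\end{equation}

Fix $z$ and $\eps$, and put $\rho=1+2|z|/\omega$. Let $V(z,u,\eps)$ be the open set of $\theta$ for which some $S_N(\theta)$ is at distance less than $\eps$ from the segment $z+[-\rho,\rho]u$. Let $\mathcal U$ be a finite $\eps/\rho$-dense subset of the unit circle.

\vspace{0.2cm}
\noindent{\bf \thesecc.a.} Let $a$ be good for $u$. By (\ref{good}) there is a real $\beta_0$ with $\beta_0v\in z+\R u$ and $|\beta_0v|\leq|z|/\omega$. Then $\beta_0v$ lies on the segment. By (\ref{line}) with $k=0$, we have $\theta_0+\beta\in V(z,u,\eps)$ whenever $|\beta-\beta_0|\leq\eps/(2|v|)$.

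\vspace{0.2cm}
\noindent{\bf \thesecc.b.} Let $I$ be a closed interval contained in $\bigcap_{u\in\mathcal U}V(z,u,\eps)$. By compactness, the indices $N$ in the definition of these sets can be taken bounded on $I$. Let $\theta_0\in I$, with $a$ good for the direction $1$. Choose $u\in\mathcal U$ within $\eps/\rho$ of $v/|v|$. There are a bounded $k$ and $r\in[-\rho,\rho]$ with $|S_k(\theta_0)-z-ru|<\eps$. For $\beta_0=-r/|v|$ we get $|S_k(\theta_0)+\beta_0v-z|<2\eps$. By (\ref{line}), $\theta_0+\beta\in U(z,3\eps)$ whenever $|\beta-\beta_0|\leq\eps/(2|v|)$.

\vspace{0.2cm}
In both situations, a good rational $\theta_0$ with $P\leq p\leq2P$ is within $O(P^{-d-1/2})$ of an interval of length $\ell=P^{-d-1/2}/\log^2P$ contained in the set considered. Let us deduce that this set is $t$-thick in $I$ for $t<4/(2d+1)$, where $I\subset I_0$ is arbitrary in the first situation.

Cut $I$ into equal pieces of length $h\in[P^{-1/4},2P^{-1/4}]$. By the prime number theorem in progressions, the middle third of each piece contains at least $chP^2/\log^3P$ good rationals with $P\leq p\leq2P$. They are at least $1/(4P^2)$ apart. Give the mass $h/|I|$ to each piece, and spread it evenly over the corresponding intervals of length $\ell$. If $|B|\geq h$, then $\nu(B)\leq3|B|/|I|$. If $|B|<h$, then
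$$\nu(B)\leq \frac{C\log^3P}{|I|P^2}\,(P^2|B|+1)\min\Big(1,\frac{|B|}{\ell}\Big)\leq \frac{C\log^3P}{|I|}\big(h^{1-t}+P^{-2}\ell^{-t}\big)|B|^t .$$
The coefficient of $|B|^t$ tends to $0$ as $P\to\infty$, which proves thickness.

Now enumerate the pairs $(z,\eps)$ with $z\in\Q(i)$ and $1/\eps$ a positive integer. For each pair, list the sets $V(z,u,\eps)$, $u\in\mathcal U$, followed by $U(z,3\eps)$. Lemma \ref{cantor} shows that $\Theta_d(0)\cap I_0$ has dimension at least $4/(2d+1)$. In particular the $G_\delta$ set $\Theta_d(0)$ is dense. \carre
\end{secc}

\begin{secc}{\it Proof of theorem \ref{points} when $2x\notin\Z$.} \rm \label{other} Given $p$, choose $\iota\in\{0,1\}$ so that $y=x+\iota/2$ and $\lambda=e(py)$ satisfy $|1-\lambda|\geq\sqrt2$. This is possible because changing $\iota$ changes the sign of $\lambda$. Take $w=1$ in \S\ref{rationals}. To the rational $\theta_0=a/p+\iota/2$ we attach the {\it centre}
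$$A=\frac{S_p(\theta_0)}{1-\lambda}=\frac{\Sigma(a)}{1-\lambda}.$$

\begin{lemma}\label{centres} Given $\rho>0$ and a unit complex number $u$, every open interval contains such a $\theta_0$ with $|A|\geq\rho$ and $\Re(\bar uA)\leq|A|/2$.
\end{lemma}
\begin{proof} We may assume that the interval avoids $\frac12\Z$. Let $\mathcal A$ be the set of $a$ for which $\theta_0$ lies in it. Lemma \ref{moments} gives $\langle|\Sigma|^2\rangle=p+o(p)$, because for even $d$ the pairs $(n,p-n)$ contribute $\sum_ne(y(2n-p))=O(1)$. Since $\Sigma=O(\sqrt p\log p)$, we get $\langle|A|\rangle\geq c\sqrt p/\log p$.

If the lemma failed, we would have $\Re(\bar uA)\geq|A|/2-2\rho$ for all $a\in\mathcal A$. For large $p$ this contradicts $\langle A\rangle=O(p^{1/3}\log p)$.
\end{proof}

\begin{lemma}\label{circles} Fix $\theta_0$ as above, $k\geq0$ and $\delta>0$. For all small $\beta>0$, the sums $S_N(\theta_0+\beta)$ come within $\delta$ of every point of the circle of centre $A$ through $S_k(\theta_0)$.
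\end{lemma}
\begin{proof} Put $r_n=S_n(\theta_0)-A$. From $S_{n+p}=S_p+\lambda S_n$ at $\theta_0$ we get $r_{n+p}=\lambda r_n$. As $\lambda\neq1$, the partial sums of $(r_n)$ are bounded. Summation by parts gives
$$S_N(\theta_0+\beta)=A+r_Ne(\beta N^d)-\sum_{n<N}r_{n+1}\big(e(\beta(n+1)^d)-e(\beta n^d)\big).$$
For $N\leq\beta^{-1/d}$ the last bracket has supremum and total variation $O(\beta^{1/d})$, so the last sum is $O(\beta^{1/d})$.

Take $N=k+jp$ with $\lambda^j$ so close to $1$ that $|r_N-r_k|<\delta/2$. These $j$ have bounded gaps. The corresponding numbers $\beta N^d$ therefore become dense in $[0,1]$ as $\beta\to0$.
\end{proof}

Fix $z$, an open interval $I$ and $\delta\in(0,1)$. We say that an interval {\it draws} a circle if, for every $\theta$ in the interval, each point of the circle is within $\delta$ of some $S_N(\theta)$. Apply lemma \ref{circles} with $\delta/2$. Finitely many $N$ suffice there, so by continuity every neighbourhood of $\theta_0$ contains an open interval that draws the circle of that lemma. We use this three times.

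First choose $\theta_1\in I$ whose centre $A_1$ satisfies $\rho_1=|A_1|\geq4|z|+4$. Taking $k=0$, we get an interval $I_1\subset I$ that draws the circle $\mathcal C_1$ of centre $A_1$ through $0$.

Next, lemma \ref{centres} gives $\theta_2\in I_1$ with centre $A_2=\rho_2u_2$, where $\rho_2>0$, $|u_2|=1$ and $\Re(\bar u_2A_1)\leq\rho_1/2$. The point $A_1-\rho_1u_2$ of $\mathcal C_1$ is at distance at least $\rho_2+\rho_1/2$ from $A_2$. So some $S_k(\theta_2)$ is farther from $A_2$ than $z$ is. We get an interval $I_2\subset I_1$ that draws a circle $\mathcal C_2$ with $z$ in its interior.

Finally choose $\theta_3\in I_2$ whose centre $A_3$ is outside $\mathcal C_2$. The circle of centre $A_3$ through $z$ meets $\mathcal C_2$, because its point $2A_3-z$ is outside $\mathcal C_2$. Some $S_k(\theta_3)$ is within $\delta$ of a point of intersection. The circle of centre $A_3$ through $S_k(\theta_3)$ then passes within $\delta$ of $z$, and lemma \ref{circles} gives a point of $I\cap U(z,3\delta)$.

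Every $U(z,\eps)$ is thus dense, and Baire's theorem ends the proof. \carre
\end{secc}

\begin{secc}\rm \label{prep} We turn to theorem \ref{curves}. Choose $\kappa>0$ such that $\sum_{n\leq N}|c_n|^2\geq\kappa N$ for large $N$. The only step that uses the alternative (a), (b) is the next proposition, which is proved in the appendix.

\begin{prop}\label{tight} For every $\delta>0$ there is $\eta>0$ such that, for all large $M$,
$$\PP\Big(\Big|\sum_{n=1}^Mc_ne(n^d\theta)\Big|<\eta\sqrt M\Big)\leq\delta .$$
\end{prop}

Fix $z\in\C$, $\eps\in(0,1)$ and a small $\sigma>0$. For a large integer $M$, define
$$T=\lfloor M^{1-\sigma}\rfloor,\quad H=\lfloor M^{1-3\sigma}\rfloor,\quad Y=M^\sigma,\quad R=M^{6d\sigma},\quad L=M^{(6d+5)\sigma}.$$
Choose integers $T=T_0<T_1<\dots<T_K=M$ with $T_{i+1}-T_i\leq H$ and $K\leq2M^{3\sigma}$. For $N\leq M$ consider the entire function
$$F_N(s)=-z+\sum_{n=1}^Nc_n\,e\big(n^d(\theta+sM^{-d})\big).$$
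A real shift of $s$ amounts to a shift of $\theta$, so it does not change the law of these functions. Outside a set of $\theta$ whose measure tends to $0$ as $M\to\infty$, the following four properties hold.

\vspace{0.2cm}
\noindent{\bf (A)} {\sl For every $i<K$ there are $a_i\in[0,R]$ and $b_i\in[L-R,L]$ such that}
$$\max_{T_i\leq N\leq T_{i+1}}|F_N(s)-F_{T_i}(s)|<|F_{T_i}(s)|\qquad\text{\sl for } s=a_i \text{ \sl and } s=b_i.$$

Let $\psi\geq0$ be smooth, supported in $[0,1]$, with integral $1$. Put
$$X_i=\int\psi(u)|F_{T_i}(Ru)|^2du,\qquad Z_i=\int\psi(u)\max_{T_i\leq N\leq T_{i+1}}|F_N(Ru)-F_{T_i}(Ru)|^2du.$$
The point $a_i$ exists as soon as $X_i>Z_i$. We have $\E X_i\geq\kappa T$. Regard $-z$ as the coefficient of index $0$. Parseval's identity, (\ref{divisor}) and the inequality $|n^d-m^d|\geq|n-m|^d$ give
$$\operatorname{Var}X_i\leq M^{o(1)}\sum_{\substack{0\leq n,m\leq M\\ n\neq m}}\frac1{1+R^2(|n-m|/M)^{2d}}\leq M^{2+o(1)}R^{-1/d}.$$
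Also $\E Z_i^2\leq H^2M^{o(1)}$ by (\ref{maximal}). By Chebyshev's inequality, each of the events $X_i\leq\kappa T/2$ and $Z_i\geq\kappa T/2$ has measure at most $M^{-4\sigma+o(1)}$. A shift of $s$ gives the same bound for $b_i$. The sum over $i$ is at most $M^{-\sigma+o(1)}$.

\vspace{0.2cm}
\noindent{\bf (B)} $\displaystyle\frac1L\int_0^L|F_M(s+iY)|^2ds\leq M^{1-\sigma/(2d)}$.

\vspace{0.1cm}
Indeed, the mean of the left side is at most $|z|^2+\sum_ne^{-4\pi Y(n/M)^d}=O(M^{1-\sigma/d})$.

\vspace{0.2cm}
\noindent{\bf (C)} {\sl $|F_M(s)|\geq M^{1/2-\sigma/(8d)}$ for all $s\in[0,L]$ outside a set of measure $o(L)$.}

\vspace{0.1cm}
By proposition \ref{tight} and Fubini's theorem, the exceptional set of $s$ has mean measure $o(L)$. Then apply Markov's inequality.

\vspace{0.2cm}
\noindent{\bf (D)} {\sl $|F_N'(s)|\leq LM^{1/2+\sigma}$ for all $N\leq M$ and all $s\in[0,2L]$.}

\vspace{0.1cm}
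We have $\sup_{[0,2L]}|F_N'|\leq\frac1{2L}\int_0^{2L}|F_N'|+\int_0^{2L}|F_N''|$. By (\ref{maximal}), $\E\max_N|F_N^{(j)}(s)|\leq M^{1/2+o(1)}$ for $j=1,2$ and real $s$. Markov's inequality gives (D).
\end{secc}

\begin{secc}\rm The change of argument along a segment is controlled by Backlund's classical device (cf. \cite[\S9.4]{titchmarsh}).

\begin{lemma}\label{backlund} Let $F$ be entire, with $F(s_0)\neq0$ and $|F|\leq e^b|F(s_0)|$ on the disc $|s-s_0|\leq2\rho$. Along a segment that starts at $s_0$, has length at most $\rho$ and contains no zero of $F$, the argument of $F$ changes by at most $\pi(1+b/\log2)$.
\end{lemma}
\begin{proof} We may assume that $s_0=0$, that $F(0)>0$ and that the segment is real. On it, $\Re F$ agrees with the entire function $\frac12(F(s)+\overline{F(\bar s)})$. By Jensen's formula this function has at most $b/\log2$ zeros in $|s|\leq\rho$. Between consecutive zeros $F$ stays in a half-plane.
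\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{crossing} Let $M$ be large and let $\theta$ satisfy {\rm (A), (B), (C)}. Then there are $s\in[0,L]$ and $N\in[T,M)$ such that the segment $[F_N(s),F_{N+1}(s)]$ contains a point of modulus less than $\eps/2$.
\end{prop}
\begin{proof} Suppose not. Then $|F_N(s)|\geq\eps/2$ for $T\leq N\leq M$ and $s\in[0,L]$. We also have
$$|F_N(s)|\leq(M+|z|)\exp\big(2\pi(N/M)^d|\Im s|\big)$$
for complex $s$. By lemma \ref{backlund}, along a zero-free segment of length $\rho$ that starts on $[0,L]$, the argument of $F_N$ changes by
\begin{equation}\label{arg}
O\big(\log M+\rho(N/M)^d\big).
\end{equation}
Let $\Delta_N$ be the change of $\arg F_N$ along $[0,L]$. By (\ref{arg}), $\Delta_T=O(\log M+LM^{-d\sigma})$.

\vspace{0.1cm}
{\it The last vertex turns slowly.} Define $F_\tau$ for real $\tau\in[T,M]$ by linear interpolation in the index. The map $(s,\tau)\mapsto F_\tau(s)$ does not vanish on the rectangle $[a_i,b_i]\times[T_i,T_{i+1}]$. So the total change of its argument along the boundary is zero. By (A), on each of the sides $s=a_i$ and $s=b_i$ the map stays in the open disc of centre $F_{T_i}(s)$ and radius $|F_{T_i}(s)|$. Each of these sides contributes at most $\pi/2$.

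Hence the changes of $\arg F_{T_i}$ and $\arg F_{T_{i+1}}$ along $[a_i,b_i]$ differ by at most $\pi$. By (\ref{arg}), the intervals $[0,a_i]$ and $[b_i,L]$ add $O(R)$. So $\Delta_{T_{i+1}}-\Delta_{T_i}=O(R)$. Summing over $i$, we obtain
\begin{equation}\label{slow}
\Delta_M=O(KR+LM^{-d\sigma})=O(L/Y).
\end{equation}

{\it Slow turning prevents decay.} Choose $a\in[0,1]$ and $b\in[L-1,L]$ such that $F_M$ has no zero on the vertical sides of the rectangle $[a,b]\times[0,Y]$. Put
$$m(y)=\int_a^b\log|F_M(s+iy)|\,ds.$$
For all but finitely many $y\in[0,Y]$ the segment $[a,b]+iy$ contains no zero. Let $\Delta(y)$ be the change of $\arg F_M$ along it. The function $m$ is continuous, and the Cauchy--Riemann equations give $m'(y)=-\Delta(y)$ at these $y$.

Apply the argument principle to $[a,b]\times[0,y]$. The number of zeros is non-negative, and (\ref{arg}) bounds the contribution of the vertical sides. Together with (\ref{arg}) on $[0,a]$ and $[b,L]$ and with (\ref{slow}), this gives
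$$\Delta(y)\leq\Delta(0)+O(Y)\leq\Delta_M+O(Y)\leq CL/Y.$$
Integrating in $y$, we get $m(0)\leq m(Y)+CL$. By (B) and the concavity of the logarithm,
$$\frac{m(0)}{b-a}\leq\Big(\frac12-\frac\sigma{4d}\Big)\log M+O(1).$$
On the other hand, (C) and the lower bound $|F_M|\geq\eps/2$ on $[0,L]$ give
$$\frac{m(0)}{b-a}\geq\Big(\frac12-\frac\sigma{8d}-o(1)\Big)\log M.$$
These two inequalities are incompatible for large $M$.
\end{proof}
\end{secc}

\begin{secc}{\it Proof of theorem \ref{curves}.} \rm Let $W(z,\eps)$ be the open set of $\theta$ for which $\Gamma(\theta)$ meets the open disc of centre $z$ and radius $\eps$. The set in the theorem is a countable intersection of such sets. By lemma \ref{cantor}, it is enough to show that $W(z,\eps)$ is $t$-thick in every closed interval $I$, for each $t<2d/(2d+1)$. Put
$$h=3LM^{-d},\qquad \ell=\frac{\eps}{4L}\,M^{-d-1/2-\sigma}.$$
We choose $\sigma$ so small that $h\ell^{-t}\to0$ as $M\to\infty$. This is possible because $t(d+1/2)<d$.

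Suppose that $\theta$ satisfies (A)--(D). Proposition \ref{crossing} gives a point of $[\theta,\theta+LM^{-d}]$ at which an edge of the curlicue comes within $\eps/2$ of $z$. By (D), this edge moves by at most $\eps/4$ when the parameter increases by at most $\ell$. So $[\theta,\theta+2LM^{-d}]$ contains a closed interval of length $\ell$ included in $W(z,\eps)$.

Cut $I$ into consecutive pieces of length $h$, discarding a remainder. The set of $\theta$ where one of (A)--(D) fails has measure $o(1)$. So for large $M$ at least $|I|/(2h)$ pieces have in their first third a point satisfying (A)--(D). Each of these pieces contains an interval of length $\ell$ included in $W(z,\eps)$. Let $\nu$ be the uniform probability on the union of these intervals.

If $|B|\geq h$, then $B$ meets at most $3|B|/h$ pieces, so $\nu(B)\leq6|B|/|I|$. If $|B|<h$, then
$$\nu(B)\leq\frac{4h}{|I|}\min\Big(1,\frac{|B|}\ell\Big)\leq\frac{4h\ell^{-t}}{|I|}\,|B|^t .$$
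The coefficient of $|B|^t$ tends to $0$, so $W(z,\eps)$ is $t$-thick in $I$. \carre
\end{secc}

\vspace{0.3cm}
\noindent{\sc Appendix:} {\sl Proof of proposition \ref{tight}.}

\vspace{0.2cm}
We first show that a local mean of the square of the sum is rarely small. Variance estimates of this kind appear in \cite{CKMS}. We then use analyticity to pass to the value at one point.

Put $t_n=(n/M)^d$. Choose a smooth function $0\leq\phi\leq1$ with compact support in $(0,1)$ such that
$$V_M:=\frac1M\sum_{n\leq M}|c_n|^2\phi(t_n)^2\geq\frac\kappa2$$
for large $M$. Define
$$g(s)=\frac1{\sqrt M}\sum_{n\leq M}c_ne(n^d\theta+st_n),\qquad \tilde g(s)=\frac1{\sqrt M}\sum_{n\leq M}c_n\phi(t_n)e(n^d\theta+st_n).$$
Then $\tilde g=g*\check\phi$, where $\check\phi(s)=\int\phi(t)e(st)\,dt$ is integrable.

Let $\chi\geq0$ be an even Schwartz function of integral $1$ with $\hat\chi$ supported in $[-1,1]$. For a large constant $\rho$, consider
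$$Q=\int\frac1\rho\,\chi\Big(\frac s\rho\Big)|\tilde g(s)|^2ds.$$
Expanding the square gives
$$Q-V_M=\frac1M\sum_{n\neq m}c_n\overline{c_m}\,\phi(t_n)\phi(t_m)\,\hat\chi\big(\rho(t_n-t_m)\big)\,e\big((n^d-m^d)\theta\big).$$
As $\phi$ vanishes near $0$, only pairs with $|n-m|\leq CM/\rho$ contribute.

In case (a), $\E|Q-V_M|^2$ is at most $M^{-2}$ times the number of solutions of $n^d-m^d=n'^d-m'^d$ in such pairs. There are $O(M^2/\rho)$ solutions with $(n,m)=(n',m')$. There are $o(M^2)$ others, by the third theorem of \S\ref{tools}. Thus $\E|Q-V_M|^2\leq C/\rho+o(1)$.

In case (b), write $n=m+j$. Then $c_n\overline{c_m}=e(xj)$ does not depend on $m$. For fixed $j\neq0$ the sum over $m$ has modulus $|\sum_m\Phi_j(m/M)e(2jm\theta)|$, where $\Phi_j$ is a smooth function supported in $(0,1)$. Its $C^2$ norm is bounded independently of $j$, $\rho$ and $M$, because $\rho|j|/M\leq C$. Two summations by parts bound this sum by $CM(1+M\|2j\theta\|)^{-2}$, whose mean is $O(1)$. Thus $\E|Q-V_M|\leq C/\rho$.

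In both cases we can fix $\rho$ so that $\PP(Q<\kappa/4)\leq\delta/4$ for large $M$.

By the Cauchy--Schwarz inequality, $Q\leq\int G|g|^2$ for a bounded integrable function $G\geq0$ that does not depend on $M$ or $\theta$. For real $s$ we have $\E|g(s)|^2\leq1$. Choose $\rho'\geq1$ with $\int_{|s|>\rho'}G\leq\delta\kappa/32$. Then $\int_{|s|>\rho'}G|g|^2\leq\kappa/8$ outside a set of measure $\delta/4$. For complex $s$ we have $\E|g(s)|^2\leq e^{4\pi|s|}$. So, outside a set of $\theta$ of measure $3\delta/4$,
$$\int_{-\rho'}^{\rho'}|g(s)|^2ds\geq\frac\kappa{8\|G\|_\infty}\qquad\text{and}\qquad\iint_{|s|<2\rho'}|g|^2\leq C',$$
with $C'$ independent of $M$.

By Montel's theorem, the holomorphic functions on the disc $|s|<2\rho'$ that satisfy these two inequalities form a compact family. This family does not contain the zero function, so each of its members has finitely many zeros in $[0,1]$. By compactness there is $\eta>0$ such that every member has modulus less than $\eta$ only on a subset of $[0,1]$ of measure at most $\delta/4$. The law of $g(s)$ is the same for all real $s$. Therefore
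$$\PP(|g(0)|<\eta)=\int_0^1\PP(|g(s)|<\eta)\,ds\leq\frac{3\delta}4+\frac\delta4=\delta .$$
\carre

\end{document}
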